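\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{A Short Proof of the Vanishing Discount Selection Principle for Contact Hamilton--Jacobi Equations on Noncompact Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35D40, 35F21, 49L25}
\keywords{viscosity solution, contact Hamilton--Jacobi equation, vanishing discount, selection principle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tu and Zhang on the limit, as $\lambda\to0^+$, of the maximal solution of $H(x,Du,\lambda u)=c(H)$ in $\R^n$. Cutting subsolutions with a cone yields the required compactness, and a single inequality then yields both the convergence and the selection formula. None of their three additional global assumptions is needed. We also recover their localization theorem and, when the Lagrangian is differentiable in $u$ at $u=0$, prove the convergence by a convex combination of two solutions, without curves or measures.
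\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a continuous Hamiltonian $H:\R^n\times\R^n\times\R\to\R$ and $\lambda\in(0,1]$, consider
\begin{equation}\label{eq:DP}
H(x,Du,\lambda u)=c(H)\qquad\text{in }\R^n.
\end{equation}
The critical value $c(H)$ is the infimum of the levels $a$ at which $H(x,Du,0)=a$ has a continuous viscosity subsolution in $\R^n$. Tu and Zhang \cite{TZ} proved that the maximal solution $u_\lambda$ of \eqref{eq:DP} converges, as $\lambda\to0^+$, to a distinguished solution of
\begin{equation}\label{eq:E}
H(x,Du,0)=c(H)\qquad\text{in }\R^n.
\end{equation}
Their argument passes through the Aubry set, state-constraint problems, a comparison principle for unbounded solutions of a Cauchy problem, and the theory of closed measures. The proof given here uses none of these.

\subsection{Setting}
We work under the following assumptions.
\begin{itemize}
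\item[$(\mathcal H_1)$] $H(x,p,u)$ is continuous, convex in $p$ and nondecreasing in $u$, and it tends to $+\infty$ as $|p|\to\infty$, locally uniformly in $(x,u)$.
\item[$(\mathcal H_2)$] For some $\varepsilon>0$,
\[
\limsup_{|x|\to\infty}\max_{|p|\le\varepsilon}H(x,p,0)<m_0:=\max_{x\in\R^n}\min_{p\in\R^n}H(x,p,0)<\infty .
\]
\item[$(\mathcal H_3)$] $H$ is strictly increasing in $u$, and $A(x,p,u):=\big(H(x,p,u)-H(x,p,0)\big)/u$ extends to a continuous positive function on $\R^n\times\R^n\times\R$.
\end{itemize}
As in \cite{TZ}, we normalize $H$ to be superlinear in $p$, locally uniformly in $(x,u)$; see Subsection \ref{sub:discussion}. Let
\[
L(x,v,u)=\max_{p\in\R^n}\big(p\cdot v-H(x,p,u)\big),\qquad
Q(x,v,u)=\frac{L(x,v,u)-L(x,v,0)}{u},
\]
where $Q(x,v,0)$ is the right derivative $\partial_u^+L(x,v,0)$. Put $K_\lambda(x,v)=Q(x,v,\lambda u_\lambda(x))$.

A locally absolutely continuous curve $\gamma$ is \emph{calibrated} for $u_\lambda$ if
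\begin{equation}\label{eq:cal}
u_\lambda(\gamma(b))-u_\lambda(\gamma(a))=\int_a^b\Big(L\big(\gamma,\dot\gamma,\lambda u_\lambda(\gamma)\big)+c(H)\Big)\,ds
\end{equation}
for all $a<b$ in its domain. Let $\mathcal M_\lambda(z)$ be the set of calibrated curves on $(-\infty,0]$ with $\gamma(0)=z$. To such a curve we attach a weight $E$, its mass $Z$, and a probability measure $\mu^\lambda_\gamma$ on $\R^n\times\R^n$:
\begin{equation}\label{eq:measure}
E(s)=\exp\Big(\lambda\int_s^0K_\lambda(\gamma,\dot\gamma)\,d\tau\Big),\qquad
Z=\int_{-\infty}^0E\,ds,\qquad
\int f\,d\mu^\lambda_\gamma=\frac1Z\int_{-\infty}^0E\,f(\gamma,\dot\gamma)\,ds .
\end{equation}
We shall see that these are well defined for small $\lambda$. Finally, $\mathfrak M$ is the set of all weak$^*$ limits of sequences $\mu^{\lambda_j}_{\gamma_j}$, where $\lambda_j\to0^+$ and $\gamma_j\in\mathcal M_{\lambda_j}(z)$ for some fixed $z\in\R^n$. This is the set of \cite[Definition 6.2]{TZ}.

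\subsection{Main Results}
The selection principle is expressed through the class
\[
\mathcal E=\Big\{w\in C(\R^n):\ w\text{ is a subsolution of \eqref{eq:E} and }\int w(x)\,\partial_uL(x,v,0)\,d\mu\ge0\text{ for all }\mu\in\mathfrak M\Big\}.
\]
This definition, and with it the statement of \cite[Theorem 1.1]{TZ}, presupposes that the derivative in the integrand exists. We adopt the weakest reading: \emph{$\partial_uL(x,v,0)$ exists $\mu$-almost everywhere for each $\mu\in\mathfrak M$.}

\begin{thm}\label{thm:selection}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$, and let $\mathcal E$ be defined as above. As $\lambda\to0^+$, the maximal solution $u_\lambda$ of \eqref{eq:DP} converges locally uniformly to a solution $u_0$ of \eqref{eq:E}. Moreover, $u_0\in\mathcal E$ and $u_0=\sup\mathcal E$.
\end{thm}

The idea is to compare $u_\lambda$, along one of its calibrated curves, with a subsolution for a \emph{different} discount factor $\nu\ge0$ (Lemma \ref{lem:key}). The choice $\nu>0$ shows that every limit point of $u_\lambda$ belongs to $\mathcal E$. The choice $\nu=0$ shows that it lies above every element of $\mathcal E$.

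Write $B_R$ for the open ball of radius $R$ about the origin. A \emph{state-constraint solution} $\vartheta_{\lambda,R}\in C(\overline B_R)$ of \eqref{eq:DP} is a subsolution in $B_R$ that is also a supersolution on $\overline B_R$; see \cite{Soner}.

\begin{thm}\label{thm:localization}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$. For every $\rho>0$ there are $R_\rho>\rho$ and $\lambda_\rho\in(0,1)$ such that $u_\lambda=\vartheta_{\lambda,R}$ on $\overline B_\rho$ whenever $R\ge R_\rho$ and $0<\lambda\le\lambda_\rho$.
\end{thm}

These results contain Theorems 1.1 and 1.2 of \cite{TZ}, where one of three further conditions $(\mathcal P_1)$--$(\mathcal P_3)$ on the global behavior of $H$ is imposed. Neither of our theorems is used to prove the other.

If only the convergence is wanted, there is a still shorter argument. It is easiest to see for $\lambda u+H(x,Du)=c$ on the torus. Let $u$ be a limit point of $u_\lambda$, let $0<\lambda\le\nu$, and put $t=\lambda/\nu$. By convexity, $(1-t)u+tu_\nu-\|u-u_\nu\|_\infty$ is a subsolution for the discount factor $\lambda$. Hence
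\[
u_\lambda\ge u-2\|u-u_\nu\|_\infty\qquad\text{for all }\lambda\le\nu .
\]
So every limit point lies above every other one, and there is only one. Subsection \ref{sub:alternative} carries this out for \eqref{eq:DP}.

\subsection{Discussion on the Assumptions}\label{sub:discussion}
Conditions $(\mathcal H_1)$ and $(\mathcal H_2)$ are those of \cite{TZ}. The third assumption of \cite{TZ} asks for positive upper and lower bounds on $\partial_uH$ when $p$ is bounded, and for $A(x,p,u)\to\partial_uH(x,p,0)$ as $u\to0$, locally uniformly in $(x,p)$. It therefore implies our $(\mathcal H_3)$.

Superlinearity is obtained, as in \cite{IS,TZ}, by replacing $H$ with $\Phi(H)$, where $\Phi(t)=t+\max\{t-c(H),0\}^2$. The function $\Phi$ is convex and $C^1$, with $\Phi'\ge1$, and it is the identity on $(-\infty,c(H)]$. Since $m_0\le c(H)$ (Subsection \ref{sub:critical}), this change preserves $(\mathcal H_1)$--$(\mathcal H_3)$, the critical value, and the subsolutions and supersolutions of \eqref{eq:DP} and \eqref{eq:E}. A convex coercive function grows at least linearly, so $\Phi(H)$ is superlinear.

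By \eqref{eq:danskin} below, $\partial_uL(x,v,0)$ exists everywhere if $H(x,\cdot,0)$ is strictly convex, or if $\partial_uH(x,p,0)$ does not depend on $p$. The proof in \cite[Section 6]{TZ} uses that it exists, with a uniform remainder on compact sets. We make no claim in Theorem \ref{thm:selection} about Hamiltonians for which $\mathcal E$ is undefined.

\subsection{Literature Review}
For $\lambda u+H(x,Du)=c$ on a closed manifold, convergence is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. The exponentially weighted measures come from their paper, as does the plan of showing that each limit point is the largest element of a class like $\mathcal E$. Other proofs use the adjoint method \cite{MT} or duality \cite{IMT}. Contact Hamiltonians were treated in \cite{CCIZ,WYZ,CFZZ}. The particular weight $K_\lambda$, and the case $\nu=0$ of Lemma \ref{lem:key}, are taken from \cite{TZ}.

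On $\R^n$, Ishii and Siconolfi \cite{IS} introduced $(\mathcal H_2)$ and proved convergence and localization for the linear discount. The device of cutting a subsolution with a cone is theirs \cite[Proposition 2.1]{IS}; here it is applied to the discounted equation as well. Davini \cite{Davini} studies a setting in which mass can escape to infinity.

The closest recent simplification is that of Ni and Zavidovique \cite{NZ}, on closed manifolds. They stop calibrated curves at suitable times, show that the resulting time averages accumulate at Mather measures, and use the minimizing property of those measures. Their method covers degenerate discounts, which we do not consider. Their formula involves all Mather measures, rather than the possibly smaller set $\mathfrak M$. Our proof needs no stopping times, and it never uses that a measure is closed or minimizing. All the general convergence proofs just cited rely on measures, and we know of no earlier use of the convex combination in Subsection \ref{sub:alternative}.

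\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. Sections \ref{sec:maximal} and \ref{sec:curves} bound the maximal solution and its calibrated curves, and Section \ref{sec:selection} proves Theorem \ref{thm:selection}. Section \ref{sec:localization}, which depends only on Sections \ref{sec:prelim} and \ref{sec:maximal}, contains Theorem \ref{thm:localization} and the measure-free proof of convergence. The Appendix proves the classical local existence of calibrated curves. No result of \cite{TZ} is used.

\section{Notation and Preliminaries}\label{sec:prelim}

Assumptions $(\mathcal H_1)$--$(\mathcal H_3)$ are in force throughout. Subsolutions and supersolutions are continuous and are understood in the viscosity sense.

Let $G(x,p)$ be continuous, convex in $p$, and superlinear in $p$ locally uniformly in $x$. Its Legendre transform $G^*(x,v)$ is continuous. We use the following textbook facts \cite[Chapter II]{BCD}, \cite{Ishii}, mostly for $G(x,p)=H(x,p,\lambda w(x))-c(H)$.
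\begin{itemize}
\item[(F1)] A function $w$ is a subsolution of $G(x,Dw)=0$ in an open set if and only if it is locally Lipschitz and $G(x,Dw)\le0$ a.e.; coercivity suffices here. Two Lipschitz functions have the same gradient a.e.\ on the set where they agree, so maxima and minima can be checked piece by piece.
\item[(F2)] By Jensen's inequality, the mollifications $w_k$ of a subsolution $w$ satisfy $G(x,Dw_k)\le o(1)$ locally uniformly. By Fenchel's inequality it follows that $\frac{d}{ds}w(\gamma)\le G^*(\gamma,\dot\gamma)$ a.e.\ along every absolutely continuous curve $\gamma$.
\item[(F3)] Subsolutions and solutions are stable under locally uniform convergence of the functions and the Hamiltonians. The supremum of a locally bounded, locally equi-Lipschitz family of subsolutions of \eqref{eq:DP} is a subsolution. A subsolution that lies above all others is a solution (Perron's method).
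\end{itemize}

\subsection{The Legendre transform}
The next lemma is a form of Danskin's theorem \cite{Danskin}.

\begin{lem}\label{lem:Q}
The function $Q$ is well defined and Borel measurable. On each compact set, $-1/\kappa\le Q\le-\kappa$ for some $\kappa>0$. If $\partial_uL(x,v,0)$ exists, then $Q$ is continuous at $(x,v,0)$.
\end{lem}

\begin{proof}
Let $P(x,v,u)$ be the set of maximizers in the definition of $L(x,v,u)$. By superlinearity and continuity, $P$ is nonempty, locally bounded, and has closed graph. Take $p_0\in P(x,v,0)$ and $p_u\in P(x,v,u)$. Using each as a competitor in the other maximum gives
\[
-uA(x,p_0,u)\le L(x,v,u)-L(x,v,0)\le-uA(x,p_u,u).
\]
Dividing by $u$ and letting $u\to0^\pm$, we find
\begin{equation}\label{eq:danskin}
-\partial_u^+L(x,v,0)=\min_{p\in P(x,v,0)}A(x,p,0),\qquad
-\partial_u^-L(x,v,0)=\max_{p\in P(x,v,0)}A(x,p,0).
\end{equation}
Thus $Q$ is well defined, and it is Borel because $L$ is continuous. For every $u$, the number $-Q(x,v,u)$ lies between two values $A(x,p,u)$ with $p\in P(x,v,0)\cup P(x,v,u)$. This gives the bounds. If the two derivatives in \eqref{eq:danskin} agree, then $A(x,\cdot,0)$ is constant on $P(x,v,0)$, and continuity at $(x,v,0)$ follows from the closed graph property.
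\end{proof}

\subsection{The critical value}\label{sub:critical}
By $(\mathcal H_2)$, $H(x,0,0)$ is bounded above, so $c(H)<\infty$. If there is a subsolution at level $a$, then $\min_pH(x,p,0)\le a$ for a.e.\ $x$, and hence for all $x$ by continuity. Thus $c(H)\ge m_0$. Subsolutions at levels $c(H)+1/k$ that vanish at the origin are locally equi-Lipschitz, so a subsequence converges to a subsolution of \eqref{eq:E}.

From now on we subtract $c(H)$ from $H$, so that $c(H)=0$. This changes neither $Q$ nor the calibrated curves. By $(\mathcal H_2)$ there are $r_0,\delta>0$ such that
\begin{equation}\label{eq:outside}
H(x,p,0)\le-\delta\qquad\text{for }|x|\ge r_0,\ |p|\le\varepsilon .
\end{equation}

\section{The maximal solution}\label{sec:maximal}

\begin{prop}\label{prop:bounds}
For $\lambda\in(0,1]$, the supremum $u_\lambda$ of all subsolutions of \eqref{eq:DP} is a solution. There are constants $C_*\ge0$ and $C_R$, independent of $\lambda$ and with $C_R$ nondecreasing in $R$, such that
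\[
u_\lambda\ge-C_*\quad\text{in }\R^n,\qquad |u_\lambda|+|Du_\lambda|\le C_R\quad\text{a.e.\ in }B_R .
\]
\end{prop}

\begin{proof}
Given a locally Lipschitz function $w$ on $\R^n$, let $m$ and $M$ be its minimum and maximum on $\overline B_{r_0}$, and set
\[
\psi(x)=M-\varepsilon(|x|-r_0),\qquad \tilde w=\max\{m,\min\{w,\psi\}\},\qquad S=\{m\le w\le\psi\}.
\]
The set $S$ is compact and contains $\overline B_{r_0}$. We have $\tilde w=w$ on $S$, and $m\le\tilde w\le M$ everywhere. Off $S$, the function $\tilde w$ equals $m$ or $\psi$, so \eqref{eq:outside} gives
\begin{equation}\label{eq:cut}
H(x,D\tilde w,0)\le-\delta\qquad\text{a.e.\ in }\R^n\setminus S.
\end{equation}

First let $w$ be a subsolution of \eqref{eq:E}. By \eqref{eq:cut}, so is $\phi=\tilde w-M$, and $-C_*\le\phi\le0$ with $C_*=M-m$. By monotonicity, $\phi$ is a subsolution of \eqref{eq:DP} for every $\lambda$.

Next let $w$ be a subsolution of \eqref{eq:DP}. We claim that $m\le0$. Otherwise $w\ge m>0$ on the compact set $S$, and for some $\eta>0$,
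\[
H(x,D\tilde w,0)=H(x,Dw,\lambda w)-\lambda w\,A(x,Dw,\lambda w)\le-\eta\qquad\text{a.e.\ in }S.
\]
Together with \eqref{eq:cut}, this makes $\tilde w$ a subsolution at a negative level, which contradicts $c(H)=0$.

Replacing $w$ by $\max\{w,\phi\}$, we may take the supremum over subsolutions $w\ge\phi$ only. These satisfy $H(x,Dw,-C_*)\le0$ a.e., so they are locally equi-Lipschitz, uniformly in $\lambda$. By the claim, each takes a value in $[-C_*,0]$ somewhere in $\overline B_{r_0}$, so they are also locally uniformly bounded. Now apply (F3).
\end{proof}

For $\rho\ge r_0$, put
\[
R_\rho=\rho+\frac{C_\rho+C_*+2}{\varepsilon}.
\]
By \eqref{eq:outside}, continuity and monotonicity, there is $\lambda_\rho\in(0,1)$ such that
\begin{equation}\label{eq:annulus}
H(x,p,\lambda u)\le0\qquad\text{for }r_0\le|x|\le R_\rho,\quad |p|\le\varepsilon,\quad u\le C_{R_\rho}+1,\quad 0<\lambda\le\lambda_\rho .
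\end{equation}

\section{Calibrated curves for the maximal solution}\label{sec:curves}

\begin{prop}\label{prop:curves}
For each $\rho\ge r_0$ there is a compact set $X_\rho\subset\R^n\times\R^n$ with the following property. If $|z|\le\rho$ and $0<\lambda\le\lambda_\rho$, then $\mathcal M_\lambda(z)$ is nonempty, and every $\gamma\in\mathcal M_\lambda(z)$ satisfies $(\gamma,\dot\gamma)\in X_\rho$ a.e.
\end{prop}

\begin{proof}
Let $\gamma$ be a calibrated curve ending at $z$, defined on a finite or infinite interval. If $\gamma$ is not contained in $B_{R_\rho}$, then on some interval $[a,b]$ we have $\rho\le|\gamma|\le R_\rho$, with $|\gamma(a)|=R_\rho$ and $|\gamma(b)|=\rho$. There $L(\gamma,\dot\gamma,\lambda u_\lambda(\gamma))\ge\varepsilon|\dot\gamma|$ by \eqref{eq:annulus}. Hence
\[
C_\rho+C_*\ge u_\lambda(\gamma(b))-u_\lambda(\gamma(a))\ge\varepsilon(R_\rho-\rho)=C_\rho+C_*+2,
\]
which is absurd. So $\gamma$ stays in $B_{R_\rho}$.

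Let $C=C_{R_\rho}$, and let $N$ be the maximum of $|H(x,p,C)|$ over $|x|\le R_\rho$ and $|p|\le C+1$. Almost everywhere,
\[
(C+1)|\dot\gamma|-N\le L\big(\gamma,\dot\gamma,\lambda u_\lambda(\gamma)\big)=\tfrac{d}{ds}u_\lambda(\gamma)\le C|\dot\gamma| .
\]
Thus $|\dot\gamma|\le N$, and we take $X_\rho=\overline B_{R_\rho}\times\overline B_N$.

By Lemma \ref{lem:local}, there is $\tau>0$ such that every point of $\overline B_{R_\rho}$ is the final point of a calibrated curve of duration $\tau$. Calibrated curves ending at $z$ never leave that ball, so they can be prolonged backward indefinitely.
\end{proof}

\section{Selection principle}\label{sec:selection}

Let $\rho\ge\max\{r_0,|z|\}$, $0<\lambda\le\lambda_\rho$ and $\gamma\in\mathcal M_\lambda(z)$. By Lemma \ref{lem:Q} and Proposition \ref{prop:bounds}, we have $-1/\kappa\le K_\lambda\le-\kappa$ on $X_\rho$, for some $\kappa>0$ that depends only on $\rho$. In \eqref{eq:measure} we therefore have
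\begin{equation}\label{eq:Z}
e^{\lambda s/\kappa}\le E(s)\le e^{\lambda\kappa s},\qquad \kappa\le\lambda Z\le1/\kappa ,
\end{equation}
and $\mu^\lambda_\gamma$ is a probability measure on the compact set $X_\rho$. In particular, $\mathfrak M$ is a nonempty set of compactly supported probability measures.

\begin{lem}\label{lem:key}
Let $z,\lambda,\gamma$ be as above, let $\nu\ge0$, and let $w$ be a subsolution of $H(x,Dw,\nu w)=0$ in $\R^n$. Then
\begin{equation}\label{eq:key}
u_\lambda(z)-w(z)\ge Z\int\Big(\lambda K_\lambda(x,v)\,w(x)+L(x,v,0)-L\big(x,v,\nu w(x)\big)\Big)\,d\mu^\lambda_\gamma .
\end{equation}
\end{lem}

\begin{proof}
Evaluate all functions along $(\gamma,\dot\gamma)$. By \eqref{eq:cal}, (F2) and \eqref{eq:measure}, almost everywhere
\[
\tfrac{d}{ds}u_\lambda=L(\gamma,\dot\gamma,0)+\lambda K_\lambda u_\lambda,\qquad
\tfrac{d}{ds}w\le L(\gamma,\dot\gamma,\nu w),\qquad
\tfrac{d}{ds}E=-\lambda K_\lambda E .
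\]
Hence
\[
\tfrac{d}{ds}\big(E\,(u_\lambda-w)\big)\ge E\,\big(\lambda K_\lambda w+L(\gamma,\dot\gamma,0)-L(\gamma,\dot\gamma,\nu w)\big).
\]
Integrate over $(-\infty,0]$. There is no boundary term at $-\infty$, because $\gamma$ is bounded and $E\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
By Proposition \ref{prop:bounds}, the family $\{u_\lambda\}$ is precompact for locally uniform convergence. Let $u_{\nu_i}\to u$ with $\nu_i\to0^+$. By (F3), $u$ solves \eqref{eq:E}. It suffices to show that $u$ is the largest element of $\mathcal E$, since the limit point is then unique.

\medskip
\textbf{Step 1: $u\in\mathcal E$.} Let $\mu\in\mathfrak M$ be the limit of $\mu^{\lambda_j}_{\gamma_j}$, with $\gamma_j\in\mathcal M_{\lambda_j}(z)$. Fix $i$, and apply \eqref{eq:key} with $\lambda=\lambda_j$, $\nu=\nu_i$ and $w=u_{\nu_i}$. Divide by $Z\ge\kappa/\lambda_j$ and let $j\to\infty$. The left side and the term $\lambda_jK_{\lambda_j}w$ tend to zero, and the rest of the integrand is a fixed continuous function. We obtain
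\[
0\le\int\Big(L\big(x,v,\nu_iu_{\nu_i}(x)\big)-L(x,v,0)\Big)\,d\mu=\nu_i\int u_{\nu_i}K_{\nu_i}\,d\mu .
\]
Divide by $\nu_i$ and let $i\to\infty$. Bounded convergence gives $\int u(x)\,\partial_uL(x,v,0)\,d\mu\ge0$.

\medskip
\textbf{Step 2: $u\ge w$ for every $w\in\mathcal E$.} Fix $z$. For large $i$ choose $\gamma_i\in\mathcal M_{\nu_i}(z)$, with measure $\mu_i$ and mass $Z_i$. By \eqref{eq:Z}, along a subsequence $\nu_iZ_i\to\theta>0$ and $\mu_i\rightharpoonup\mu\in\mathfrak M$. Inequality \eqref{eq:key}, with $\lambda=\nu_i$ and $\nu=0$, reads
\[
u_{\nu_i}(z)-w(z)\ge\nu_iZ_i\int w(x)\,Q\big(x,v,\nu_iu_{\nu_i}(x)\big)\,d\mu_i .
\]
The images of $\mu_i$ under $(x,v)\mapsto(x,v,\nu_iu_{\nu_i}(x))$ live on a fixed compact set and converge weakly to $\mu\otimes\delta_0$. On that set $wQ$ is bounded and Borel, and by Lemma \ref{lem:Q} it is continuous at $(\mu\otimes\delta_0)$-almost every point. Integrals of such functions pass to the weak limit \cite[Theorem 2.7]{Bill}. Therefore
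\[
u(z)-w(z)\ge\theta\int w(x)\,\partial_uL(x,v,0)\,d\mu\ge0 .\qedhere
\]
\end{proof}

\begin{rmk}
Integrating $\frac{d}{ds}(Eu_\lambda)$ and $\frac{d}{ds}(E\varphi)$, for $\varphi\in C^1(\R^n)$, gives
\[
u_\lambda(z)=Z\int L(x,v,0)\,d\mu^\lambda_\gamma,\qquad
\varphi(z)=Z\int\big(v\cdot D\varphi-\lambda K_\lambda\varphi\big)\,d\mu^\lambda_\gamma .
\]
Since $Z\to\infty$, each $\mu\in\mathfrak M$ is closed and has action $-c(H)$. This is the sense in which the elements of $\mathfrak M$ are Mather measures. It played no role in the proof.
\end{rmk}

\section{Localization}\label{sec:localization}

\begin{prop}\label{prop:glue}
Let $\rho\ge r_0$ and $0<\lambda\le\lambda_\rho$. Every subsolution $w$ of \eqref{eq:DP} in $B_{R_\rho}$ satisfies $w\le u_\lambda$ on $\overline B_\rho$.
\end{prop}

\begin{proof}
Suppose not. Subtracting a nonnegative constant from $w$ keeps it a subsolution, so we may assume that $0<\max_{\overline B_\rho}(w-u_\lambda)\le1$. Let
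\[
\psi(x)=C_\rho+1-\varepsilon(|x|-\rho).
\]
Then $\psi\ge w$ on $\overline B_\rho$, and $\psi$ is a subsolution in $\{\rho<|x|<R_\rho\}$ by \eqref{eq:annulus}. By (F1), $\min\{w,\psi\}$ is a subsolution in $B_{R_\rho}$. Near $\partial B_{R_\rho}$ we have $\psi<-C_*\le u_\lambda$. Hence $\max\{u_\lambda,\min\{w,\psi\}\}$, extended by $u_\lambda$ outside $B_{R_\rho}$, is a subsolution in $\R^n$. It exceeds $u_\lambda$ somewhere in $\overline B_\rho$, which contradicts maximality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:localization}}
We may assume $\rho\ge r_0$. Write $\vartheta=\vartheta_{\lambda,R}$. Proposition \ref{prop:glue} gives $\vartheta\le u_\lambda$ on $\overline B_\rho$.

For the reverse inequality, let $w_k$ be mollifications of $u_\lambda$, and let $x_k$ minimize $\vartheta-w_k$ on $\overline B_R$. Along a subsequence, $(x_k,Dw_k(x_k))\to(x,p)$, where $x$ minimizes $\vartheta-u_\lambda$ on $\overline B_R$. By (F2) and the supersolution property on $\overline B_R$,
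\[
H(x,p,\lambda u_\lambda(x))\le0\le H(x,p,\lambda\vartheta(x)).
\]
Strict monotonicity gives $u_\lambda(x)\le\vartheta(x)$, and so $u_\lambda\le\vartheta$ on $\overline B_R$. \qed

\subsection{An alternative proof of the convergence}\label{sub:alternative}
In this subsection we suppose that $\partial_uL(x,v,0)$ exists everywhere, so that $Q$ is continuous by Lemma \ref{lem:Q}. Let $u_{\nu_i}\to u$ locally uniformly, with $\nu_i\to0^+$. Fix $\rho\ge r_0$ and $\eta\in(0,1)$. For $\nu=\nu_i$ and $0<\lambda\le\nu$, set
\[
t=\lambda/\nu,\qquad w=(1-t)u+tu_\nu-\eta .
\]
At a.e.\ $x\in B_{R_\rho}$, choose a subgradient $v$ of $H(x,\cdot,\lambda w(x))$ at $Dw(x)$. By Proposition \ref{prop:bounds}, $v$ is bounded independently of $x$, $\lambda$ and $i$. Fenchel's inequality gives $Du\cdot v\le L(x,v,0)$ and $Du_\nu\cdot v\le L(x,v,\nu u_\nu)$. Since $t\nu=\lambda$,
\begin{align*}
H(x,Dw,\lambda w)&=Dw\cdot v-L(x,v,\lambda w)\\
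&\le(1-t)L(x,v,0)+tL(x,v,\nu u_\nu)-L(x,v,\lambda w)\\
&=\lambda\big[u_\nu\,Q(x,v,\nu u_\nu)-w\,Q(x,v,\lambda w)\big].
\end{align*}
As $i\to\infty$, we have $u_\nu\to u$ and $w\to u-\eta$ uniformly on $B_{R_\rho}$. So the bracket tends to $\eta\,Q(x,v,0)$, uniformly in $x$, in bounded $v$, and in $\lambda\in(0,\nu_i]$. By Lemma \ref{lem:Q}, this limit is bounded above by a negative constant.

We can thus fix $i$ so large that $\nu_i\le\lambda_\rho$ and, for \emph{every} $\lambda\in(0,\nu_i]$, the function $w$ is a subsolution of \eqref{eq:DP} in $B_{R_\rho}$ with $w\ge u-2\eta$. Proposition \ref{prop:glue} yields
\[
u_\lambda\ge u-2\eta\quad\text{on }\overline B_\rho,\qquad\text{for all }\lambda\in(0,\nu_i].
\]
As $\rho$ and $\eta$ are arbitrary, every limit point of $\{u_\lambda\}$ lies above $u$. By symmetry the limit point is unique, and $u_\lambda$ converges. \qed

\appendix
\section{Local existence of calibrated curves}

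The following lemma is classical. We include a proof by proximal aiming (compare \cite[Chapter 4]{CLSW}) to make clear that it requires nothing of $G$ at infinity. It is applied above with $G(x,p)=H(x,p,\lambda u_\lambda(x))$.

\begin{lem}\label{lem:local}
Let $G$ be as in Section \ref{sec:prelim}, and let $u$ solve $G(x,Du)=0$ in $\R^n$. For every $R>0$ there is $\tau>0$ with the following property. Each $z\in\overline B_R$ is the final point $\gamma(0)$ of a Lipschitz curve $\gamma:[-\tau,0]\to\R^n$ along which $\frac{d}{ds}u(\gamma)=G^*(\gamma,\dot\gamma)$ a.e.
\end{lem}

\begin{proof}
Let $\ell$ be a Lipschitz constant for $u$ on $\overline B_{R+2}$. Let $N\ge1$ bound the subgradients of $G(y,\cdot)$ at $p$, for $|y|\le R+2$ and $|p|\le2\ell$. Put $\tau=1/N$. For a large integer $k$, put $h=\tau/k$, $\sigma=\sqrt h$ and
\[
u^\sigma(x)=\min_{|y|\le R+2}\Big(u(y)+\frac{|x-y|^2}{2\sigma}\Big).
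\]
If $|x|\le R+1$, a minimizer $y$ satisfies $|x-y|\le2\ell\sigma<1$. Hence $u^\sigma\to u$ uniformly on $\overline B_{R+1}$, and $y$ is an interior point. The supersolution property at $y$ gives $G(y,p)\ge0$ for $p=(x-y)/\sigma$. Let $v$ be a subgradient of $G(y,\cdot)$ at $p$, so that $|v|\le N$ and $p\cdot v\ge G^*(y,v)$. Using the same $y$ as a competitor for $u^\sigma(x-hv)$, we get
\[
u^\sigma(x)-u^\sigma(x-hv)\ge h\,p\cdot v-\frac{h^2|v|^2}{2\sigma}\ge h\Big(G^*(y,v)-\frac{N^2\sigma}{2}\Big).
\]
Starting from $z$, take $k$ steps $x\mapsto x-hv$ backward in time. Linear interpolation gives an $N$-Lipschitz curve $\gamma_k:[-\tau,0]\to\overline B_{R+1}$ with $\gamma_k(0)=z$. Summing the inequalities and using the uniform continuity of $G^*$ on compact sets, we obtain
\[
u(z)-u(\gamma_k(-\tau))\ge\int_{-\tau}^0G^*(\gamma_k,\dot\gamma_k)\,ds-o(1).
\]
A subsequence of $\gamma_k$ converges uniformly to a Lipschitz curve $\gamma$. By Tonelli's theorem \cite[Chapter 3]{BGH}, the integral of a continuous Lagrangian that is convex in the velocity is lower semicontinuous along uniformly convergent equi-Lipschitz sequences. Thus
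\[
u(z)-u(\gamma(-\tau))\ge\int_{-\tau}^0G^*(\gamma,\dot\gamma)\,ds .
\]
Since $\frac{d}{ds}u(\gamma)\le G^*(\gamma,\dot\gamma)$ a.e.\ by (F2), equality holds a.e.
\end{proof}

\end{document}
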